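# Hardy–Campanato duality for matrix weights: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $0<p\le1$, the dual of the matrix-weighted Hardy space $H^p_W$ is known to be a Campanato space $\mathcal L_{p,q,s,W}$ when $W$ is a matrix $A_p$ weight or, more generally, an $A_{p,\infty}$ weight. For every pair $(p,q)\ne(1,1)$ we determine exactly which matrix weights and which $s$ give this duality. For $p<1$ no Muckenhoupt condition is needed: the duality holds for suitable $q,s$ if and only if $W$ is doubling. This includes weights for which the atomic decomposition is false. For $p=1<q$, in contrast, the condition $A_{1,\infty}$ is necessary.

## 1. Introduction

### 1.1. The spaces

Throughout, $0<p\le1$ and $1\le q<\infty$, and $s\ge0$ and $N\ge n+s+1$ are integers. Cubes $Q\subset\mathbb R^n$ have sides parallel to the axes, side length $\ell(Q)$ and centre $c_Q$. The letter $R$ always denotes a dyadic cube. For dyadic $Q$, let $\mathcal D_k(Q)$ be the set of its dyadic subcubes of side $2^{-k}\ell(Q)$, and let $\mathcal D(Q)=\bigcup_{k\ge0}\mathcal D_k(Q)$. We write $\|h\|_{r,Q}$ for the norm in $L^r(Q,dx/|Q|)$, and $\mathcal P_s$ for the polynomials of degree at most $s$.

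A *matrix weight* $W$ is a locally integrable, almost everywhere positive definite $m\times m$ matrix function. For $v\in\mathbb C^m$ put
$$U=W^{1/p},\qquad w_v(x)=|U(x)v|^p,\qquad |v|_Q=\Big(\int_Qw_v\Big)^{1/p}.$$
There are positive definite *reducing operators* $A_Q$ such that $|v|_Q\approx|Q|^{1/p}|A_Qv|$, with constants depending only on $m$ and $p$ [FR, Go].

Put $L=n+N+1$. Call $\phi$ *adapted to* $(x,t)$ if
$$|\partial^\alpha\phi(y)|\le t^{-n-|\alpha|}(1+|y-x|/t)^{-L}\qquad(|\alpha|\le N+1).$$
For $f\in(\mathcal S')^m$ define
$$Mf(x)=\sup|f(\phi)|,\qquad M_Wf(x)=\sup|U(x)f(\phi)|,$$
where the suprema run over $t>0$ and Schwartz functions $\phi$ adapted to $(x,t)$. The Hardy space $H=H^p_{W,N}$ is defined by $\|f\|_H=\|M_Wf\|_{L^p}<\infty$.

The function $M_Wf$ is pointwise comparable to the grand non-tangential maximal function of [BCYY, CYY], so this is their space. For $W\in A_{p,\infty}$ it does not depend on $N$ once $N$ is large [BCYY], and it is then written $H^p_W$.

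The Campanato space $\mathcal L_q=\mathcal L_{p,q,s,W}$ of [CYY] has the seminorm
$$\|g\|_{\mathcal L_q}=\sup_Q\inf_{\pi\in\mathcal P_s^m}|Q|^{1-1/p}\,\|A_Q^{-1}(g-\pi)\|_{q,Q}.$$
Let $\mathcal T_s$ be the space of continuous, compactly supported $\mathbb C^m$-valued functions whose moments of order at most $s$ vanish. We say that **the duality holds** if $\mathcal T_s\subset H$ and the relation
$$\Lambda(f)=\int\langle f,g\rangle\qquad(f\in\mathcal T_s)\tag{1.1}$$
is a bijection between $\Lambda\in H^*$ and $g\in\mathcal L_q/\mathcal P_s^m$, with $\|\Lambda\|\approx\|g\|_{\mathcal L_q}$.

### 1.2. Previous results

The scalar theory goes back to Fefferman and Stein [FS]. It was developed for Muckenhoupt weights by García-Cuerva [GC] and for doubling weights by Strömberg and Torchinsky [ST].

For matrix weights, Chen, Yang and Yuan [CYY] obtained the duality for $W\in A_p$ and $s\ge\lfloor n(1/p-1)\rfloor$, using the atomic decomposition of Bu, Chen, Yang and Yuan [BCYY]. (See Section 7 about the range of $q$.)

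The most general result I know of is due to Chen, Yang, Yuan and Zeng [CYYZ]. They extend both the atomic decomposition and the duality to Volberg's class $A_{p,\infty}$ [V, BHYY]. They also allow variable exponents, which we do not treat.

The class $A_{p,\infty}$ can be defined by
$$\sup_Q\frac1{|Q|}\int_Q\log^+\|A_QU^{-1}(y)\|\,dy<\infty.\tag{1.2}$$
This agrees with the definition in [BHYY]. Indeed, $|Q|^{-1}\int_Q\|U(x)B\|^pdx\approx\|A_QB\|^p$ for every matrix $B$. Also, the negative part of the logarithm is at most $\log^+\|U(y)A_Q^{-1}\|$, which has bounded mean on $Q$.

### 1.3. New results

Consider the following conditions, each required uniformly in $Q$ and $v$.

* $(G_s)$: for some $\beta<n+s+1$, one has $|v|_{\lambda Q}\le C\lambda^\beta|v|_Q$ for all $\lambda\ge1$.
* $(S_q)$: $\sum_{R\in\mathcal D(Q)}|R|^{1-q}|v|_R^q\le C|Q|^{1-q}|v|_Q^q$ for dyadic $Q$.
* $(RH_q)$: $\|w_v\|_{q,Q}\le C\|w_v\|_{1,Q}$.

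The weight is *doubling* if $|v|_{2Q}\le C|v|_Q$. Equivalently, $(G_s)$ holds for some $s$.

**Theorem A.** *Let $W$ be an arbitrary matrix weight.*

1. *Let $p<1$. The duality holds if and only if $(G_s)$ and $(S_q)$ hold. For $q=1$ it holds if and only if $(G_s)$ holds. In particular, it holds for some choice of $q,s,N$ if and only if $W$ is doubling.*
2. *Let $p=1<q$. The duality holds if and only if $(G_s)$ and $(RH_q)$ hold and $W\in A_{1,\infty}$.*
3. *Let $p=q=1$. Then $(G_s)$ is necessary, and $(G_s)$ together with $W\in A_{1,\infty}$ is sufficient. If $W$ satisfies $(RH_r)$ for some $r>1$, then $W\in A_{1,\infty}$ is also necessary.*

The only case left undecided is $p=q=1$ for doubling weights that satisfy no reverse Hölder inequality.

Part 1 cannot be proved by the atomic method of the earlier papers. An *atom*, that is, a $(p,\infty,s)_W$-atom of [BCYY], is a function $b$ supported in a cube $Q$, with vanishing moments up to order $s$ and $|b(y)|_Q\le1$ for almost every $y$. We say that $H$ *has an atomic decomposition* if every $f\in H$ equals $\sum\lambda_kb_k$ in $(\mathcal S')^m$, with atoms $b_k$ and $\sum|\lambda_k|^p\lesssim\|f\|_H^p$.

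**Theorem B.** *Suppose that $W$ satisfies $(G_s)$, and $(RH_r)$ for some $r>1$. If $H$ has an atomic decomposition, then $W\in A_{p,\infty}$.*

**Corollary C.** *Let*
$$W(x)=\begin{pmatrix}1&x_1\\x_1&1+x_1^2\end{pmatrix}^{p/2}.$$
*If $p<1$ and $s>n(1/p-1)$, the duality holds for every $q$, although $H$ has no atomic decomposition. If $p=1$, the duality fails for every $q$ and every $s$.*

The two main steps are a counting argument on trees, which replaces atoms when $p<1$ (Proposition 4.1), and a stopping-time construction that detects $A_{p,\infty}$ (Proposition 6.1).

Implicit constants may depend on $n,m,p,q,s,N$ and on the constants in the hypotheses in force.

## 2. Preliminaries

**Lemma 2.1.**

(i) If $C>1$, $0\le b_k<\infty$, and $\sum_{i\ge k}b_i\le Cb_k$ for all $k\ge0$, then $b_k\le C(1-1/C)^kb_0$.

(ii) If $W$ is doubling, there is $\theta<1$ such that $|v|_Q\le\theta|v|_{2Q}$, and $|v|_R\le\theta|v|_Q$ for $R\in\mathcal D_1(Q)$.

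(iii) Put $b_k=\sum_{R\in\mathcal D_k(Q)}|R|^{1-q}|v|_R^q$. Condition $(S_q)$ is equivalent to $b_k\le C\rho^kb_0$, with $\rho<1$ and $C$ independent of $Q$ and $v$. If $p<1$ and $W$ is doubling, this holds for $q=1$ and for some $q>1$.

(iv) If $W\in A_{p,\infty}$, then $(RH_r)$ holds for some $r>1$.

*Proof.* (i) The tails $T_k=\sum_{i\ge k}b_i$ satisfy $T_{k+1}\le(1-1/C)T_k$.

(ii) In both cases, the difference of the two cubes contains a cube $Q'$ such that $8Q'$ contains the larger cube. So the difference carries a fixed proportion of the $w_v$-mass of the larger cube.

(iii) Applying $(S_q)$ to every cube of $\mathcal D_k(Q)$ gives the hypothesis of (i). The converse is clear. If $p<1$, then (ii) gives $|v|_R^q\le(\theta^k|v|_Q)^{q-p}|v|_R^p$ for $R\in\mathcal D_k(Q)$. Hence
$$b_k\le\big(2^{n(q-1)}\theta^{q-p}\big)^kb_0,$$
and the base is less than $1$ when $q$ equals or is close to $1$.

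(iv) Since $|A_Qv|\le\|A_QU^{-1}(y)\|\,|U(y)v|$, condition (1.2) gives $\|w_v\|_{1,Q}\lesssim\exp(|Q|^{-1}\int_Q\log w_v)$. Thus the $w_v$ are scalar $A_\infty$ weights, uniformly in $v\neq0$, and the scalar reverse Hölder inequality applies [GR, Chapter IV]. ∎

Let $\mathcal B(Q)$ be the set of bounded scalar functions supported in $Q$ with vanishing moments up to order $s$. Let $\Pi_Q$ be the orthogonal projection of $L^2(Q)$ onto $\mathcal P_s$. Its kernel is bounded by $C/|Q|$, so it is uniformly bounded on every $L^r(Q)$, $1\le r\le\infty$. For locally integrable $g$ we have
$$\begin{aligned}\|g\|_{\mathcal L_q}&\approx\sup_{Q,\;v\ne0}\frac{|Q|}{|v|_Q}\|(I-\Pi_Q)\langle v,g\rangle\|_{q,Q}\\&\approx\sup\Big\{\Big|\int\langle va,g\rangle\Big|:\ a\in\mathcal B(Q),\ |v|_Q\|a\|_{q',Q}\le1\Big\}.\end{aligned}\tag{2.1}$$
For the first equivalence, $\pi=\Pi_Qg$ is a near-minimizer. Then use $|\langle v,z\rangle|\le|A_Qv||A_Q^{-1}z|$ in one direction and the vectors $v=A_Q^{-1}e_i$ in the other. The second equivalence is $L^q$–$L^{q'}$ duality, with $a=(I-\Pi_Q)b$ on $Q$ and $b$ bounded.

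A locally integrable $g$ that annihilates $\mathcal T_s$ belongs to $\mathcal P_s^m$, because its distributional derivatives of order $s+1$ vanish.

### Wavelets

We use real, compactly supported, orthonormal tensor-product Daubechies wavelets of class $C^{N+1}$. Each dyadic cube $R$ carries $2^n-1$ wavelets $\psi_R$, normalized by $\int\psi_R^2=|R|$. We suppress the extra index, so that sums and suprema over $R$ also run over it. In Sections 5 and 6, and for Carleson sequences, we use just one fixed wavelet per cube.

We need the following standard facts [Da; Me, Chapters 2, 3 and 6].

* The function $\psi_R$ is supported in $\kappa R$ for a fixed $\kappa\ge1$. For $|\alpha|\le N+1$ it satisfies $|\partial^\alpha\psi_R|\lesssim\ell(R)^{-|\alpha|}$ and $\int x^\alpha\psi_R=0$.
* The multiresolution projection $P_j$ has a real symmetric kernel $2^{jn}K(2^jy,2^jz)$. Here $K$ is supported in $|y-z|\le C$ and has bounded derivatives up to order $N+1$. The operator $P_j$ reproduces polynomials of degree at most $N+1$.
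* With $f_R=|R|^{-1}f(\psi_R)$, one has $P_{j+1}f-P_jf=\sum_{\ell(R)=2^{-j}}f_R\psi_R$.
* For $1<q<\infty$, one has $\|h\|_{L^q}\approx\|(\sum_R|h_R|^2\mathbf 1_R)^{1/2}\|_{L^q}$.

If $f\in H$, then $Mf\le\|U^{-1}\|M_Wf<\infty$ almost everywhere. By truncation and mollification, $f$ therefore extends to $C^{N+1}$ functions whose derivatives up to that order decrease rapidly. Such functions may be used in the definitions of $Mf$ and $M_Wf$. In particular, $f_R$ and $P_jf$ are defined, $f_R$ grows at most polynomially in $c_R$ at each scale, and
$$|f_R|\le C_\lambda Mf(x),\qquad|U(x)f_R|\le C_\lambda M_Wf(x)\qquad(x\in\lambda R).\tag{2.2}$$

Let $M_0$ be the Hardy–Littlewood maximal operator. For integrable $h$ we have $|h|\lesssim Mh\lesssim M_0h$ almost everywhere. Finally, $\|\cdot\|_H^p$ is countably subadditive on series that converge in $(\mathcal S')^m$.

## 3. Wavelet expansions in $H$

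The first two lemmas involve no weight. Put $\delta_R(x)=1+|x-c_R|/\ell(R)$.

**Lemma 3.1.** Let $0\le\gamma<N$, and let $h=\sum h_R\psi_R$ involve only finitely many scales. Then
$$Mh(x)\lesssim\sup_{t>0}\Big|\sum_{\ell(R)>t}h_R\psi_R(x)\Big|+\sup_R|h_R|\delta_R(x)^{-\gamma}.$$

*Proof.* Let $B$ be the last supremum, and let $h^\ell$ be the part of the sum with $\ell(R)=\ell$. Let $\phi$ be adapted to $(x,t)$.

If $\ell(R)=\ell\le t$, the vanishing moments give
$$\Big|\int\psi_R\phi\Big|\lesssim(\ell/t)^L(1+|x-c_R|/t)^{-L}.$$
Also $\delta_R(x)\le(t/\ell)(1+|x-c_R|/t)$. Summing over $R$ gives $|h^\ell(\phi)|\lesssim B(\ell/t)^{N+1-\gamma}$.

If $\ell>t$, then $|\nabla h^\ell(y)|\lesssim B\ell^{-1}(1+|y-x|/\ell)^\gamma$. Hence
$$|h^\ell(y)-h^\ell(x)|\lesssim B(t/\ell)(1+|y-x|/t)^{\gamma+1}.$$
Since $L-\gamma-1>n$, we get $|h^\ell(\phi)-h^\ell(x)\int\phi|\lesssim Bt/\ell$.

Now sum over the dyadic values of $\ell$ and use $|\int\phi|\lesssim1$. ∎

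The next lemma is a wavelet version of the classical sawtooth argument relating non-tangential bounds to the area integral [St, Chapter VII].

**Lemma 3.2.** Let $Q$ be dyadic, and suppose that $Mf\le T$ on a nonempty set $F\subset Q$. For every $\lambda\ge1$,
$$\sum_{\ell(R)\le\ell(Q),\ \lambda R\cap F\ne\emptyset}|R||f_R|^2\le C_\lambda T^2|Q|.$$

*Proof.* We may assume $\lambda\ge\kappa+2$. Call the cubes in the sum *good*. Let $h$ be the finite sum of $f_R\psi_R$ over good cubes with $\ell(R)\ge2^{-J}$. It is supported in $C_\lambda Q$. By orthogonality, it suffices to show that $|h|\le C_\lambda T$ independently of $J$.

Fix $y$, and let $d$ be its distance to $F$ in the maximum norm. Consider the cubes with $y\in\kappa R$ and $2^{-J}\le\ell(R)\le\ell(Q)$.

All those with $\ell(R)>d$ are good. If there are any, their contribution telescopes to $P_bf(y)-P_af(y)$, where $2^{-a},2^{-b}>d/2$. For $j=a,b$, the kernel of $P_j$ at $y$ is a bounded multiple of a function adapted to $(x,2^{-j})$ for some $x\in F$. So this contribution is $O(T)$.

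The remaining good cubes satisfy $d/\lambda\le\ell(R)\le d$. There are at most $C_\lambda$ of them, and each contributes at most $C_\lambda T$ by (2.2). ∎

Call a finitely supported sequence $(u_R)$ in $\mathbb C^m$ a *Carleson sequence* if
$$\sum_{R\in\mathcal D(Q)}|\langle v,u_R\rangle|^p\le|v|_Q^p\quad\text{for all dyadic $Q$ and all $v$.}\tag{3.1}$$
Write $Q^*=C_0Q$, where $C_0$ is large in terms of $n$ and $\kappa$.

**Lemma 3.3.** Assume $(G_s)$. Let $a\in\mathcal B(Q)$ and $v\in\mathbb C^m$, and put
$$\Theta=\int_{Q^*}(M_0a)^pw_v+|v|_Q^p\|a\|_{1,Q}^p.$$

(i) $\|va\|_H^p\lesssim\Theta$.

(ii) $\sum_{\ell(R)>\ell(Q)}|a_R|^p|v|_R^p\lesssim|v|_Q^p\|a\|_{1,Q}^p$.

(iii) $\sum_R|a_R|^p|\langle v,u_R\rangle|^p\lesssim\Theta$ for every Carleson sequence.

(iv) $\Theta^{1/p}\lesssim|v|_Q\|a\|_\infty$. If $p=1<q$ and $(RH_q)$ holds, then $\Theta\lesssim|v|_Q\|a\|_{q',Q}$.

In particular, $\mathcal T_s\subset H$ and $\|v\psi_R\|_H\lesssim|v|_R$.

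*Proof.* (i) We have $M_W(va)=|Uv|\,Ma$. On $Q^*$ use $Ma\lesssim M_0a$. Outside $Q^*$, Taylor's formula gives
$$Ma(x)\lesssim\|a\|_{1,Q}\big(\ell(Q)/|x-c_Q|\big)^{n+s+1}.$$
Integrate over the annuli $2^{k+1}Q\setminus2^kQ$ and use $(G_s)$. The resulting series $\sum_k2^{-kp(n+s+1-\beta)}$ converges.

(ii) At a scale $\ell(R)=\lambda\ell(Q)$ with $\lambda>1$, only boundedly many $a_R$ are nonzero. For these cubes, $|a_R|\lesssim\lambda^{-n-s-1}\|a\|_{1,Q}$. Moreover $R\subset C\lambda Q$, so $|v|_R\lesssim\lambda^\beta|v|_Q$. Sum over the scales.

(iii) The large cubes are covered by (ii), since $|\langle v,u_R\rangle|\le|v|_R$. A cube with $\ell(R)\le\ell(Q)$ and $|a_R|>\tau>0$ is contained in $\{x\in Q^*:CM_0a(x)>\tau\}$. Applying (3.1) to the maximal such cubes gives
$$\sum_{\ell(R)\le\ell(Q),\ |a_R|>\tau}|\langle v,u_R\rangle|^p\le\int_{Q^*\cap\{CM_0a>\tau\}}w_v.$$
Integrate against $p\tau^{p-1}d\tau$.

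(iv) The first bound follows from doubling. For the second, also use Hölder's inequality, $(RH_q)$, and the boundedness of $M_0$ on $L^{q'}$. ∎

**Proposition 3.4.** Assume $(G_s)$. Every $f\in H$ is a limit in $H$ of finite subsums of $\sum_Rf_R\psi_R$. In particular, $\mathcal T_s$ is dense in $H$.

*Proof.* Choose $\gamma$ with $\beta<\gamma<N$.

*Step 1: domination.* If $\phi$ is adapted to $(x,t)$, then $P_j\phi$ is a bounded multiple of a function adapted to $(x,\max(t,2^{-j}))$. For $t\le2^{-j}$ this follows from
$$|\partial^\alpha P_j\phi(y)|\lesssim2^{j(n+|\alpha|)}\int_{|z-y|\le C2^{-j}}|\phi(z)|\,dz\lesssim2^{j(n+|\alpha|)}(1+2^j|y-x|)^{-L}.$$
For $t>2^{-j}$, subtract from $\phi$ its Taylor polynomial of degree $|\alpha|-1$ at $y$. This gives
$$|\partial^\alpha P_j\phi(y)|\lesssim\sup_{|z-y|\le C2^{-j}}|\nabla^{|\alpha|}\phi(z)|,$$
which proves the claim. Since $(P_jf)(\phi)=f(P_j\phi)$, we obtain
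$$M_W(P_jf)\lesssim M_Wf.\tag{3.2}$$
Subtracting instead the Taylor polynomial of degree $|\alpha|$ shows that, for Schwartz $\phi$ and $j\ge0$,
$$|\partial^\alpha(P_j\phi-\phi)(y)|\le C_\phi2^{-j}(1+|y|)^{-L}\qquad(|\alpha|\le N+1).$$
Hence $P_jf\to f$ in $(\mathcal S')^m$ as $j\to\infty$.

*Step 2: $P_jf\to0$ in $H$ as $j\to-\infty$.* Let $Q(x,t)$ be the cube with centre $x$ and side $t$. If $\phi$ is adapted to $(x,t)$, then $|U(y)f(\phi)|\lesssim M_Wf(y)$ on $Q(x,t)$. For $t\ge2^k$ with $k\geq0$, Lemma 2.1(ii) therefore gives $|f(\phi)|_{Q(x,1)}\lesssim\theta^k\|f\|_H$. By Step 1, $M(P_jf)(x)\to0$ for every $x$. Now use (3.2) and dominated convergence.

*Step 3: $P_jf\to f$ in $H$ as $j\to\infty$.* Apply Lemma 3.1 to $P_Jf-P_jf$ and let $J\to\infty$. This gives
$$M(f-P_jf)(x)\lesssim\sup_{k>j}|P_kf(x)-P_jf(x)|+\sup_{\ell(R)\le2^{-j}}|f_R|\delta_R(x)^{-\gamma}.\tag{3.3}$$
By (3.2) and dominated convergence, it suffices to show that both terms tend to zero almost everywhere. We may work on a set $F=\{x\in Q:Mf(x)\le T\}$, where $Q$ is a unit dyadic cube, because countably many such sets cover almost every point.

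By Lemma 3.2, the function
$$h=\sum_{\ell(R)\le1,\ \kappa R\cap F\ne\emptyset}f_R\psi_R$$
lies in $L^2$. On $F$ we have $P_kf-P_0f=P_kh$ for $k\ge0$, and $P_kh$ converges at the Lebesgue points of $h$. This handles the first term in (3.3).

For the second term, we first show that for almost every $x$,
$$|f_R|\le C_x\delta_R(x)^\beta\quad\text{for all }R.\tag{3.4}$$
Let $Q'$ be the smallest cube centred at $x$ that contains $R$. Then $Q'\subset C\delta_R(x)R$. By $(G_s)$ and (2.2),
$$|f_R|^p\int_{Q'}\|U^{-1}\|^{-p}\le|f_R|_{Q'}^p\lesssim\delta_R(x)^{\beta p}|f_R|_R^p\lesssim\delta_R(x)^{\beta p}\int_{Q'}(M_Wf)^p.$$
For almost every $x$, the ratio $\int_{Q'}(M_Wf)^p\big/\int_{Q'}\|U^{-1}\|^{-p}$ is bounded over all cubes centred at $x$. For small cubes this follows from Lebesgue's differentiation theorem, and for the others from $M_Wf\in L^p$. This proves (3.4).

Next, Lemma 3.2 shows that $\sum_{\ell(R)\le1}|f_R|^2\mathbf 1_{\lambda R}$ is integrable over $F$ for each positive integer $\lambda$. Thus, for almost every $x\in F$, the cubes with $x\in\lambda R$ contribute $o(1)$ to the second term of (3.3). By (3.4), the other cubes contribute at most $C_x\lambda^{\beta-\gamma}$. Let $j\to\infty$ and then $\lambda\to\infty$.

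*Step 4: finite sums.* We have shown that $P_jf-P_{-j}f\to f$ in $H$. At each fixed scale $\ell$, Lemma 3.3 and (2.2) give
$$\sum_{\ell(R)=\ell}\|f_R\psi_R\|_H^p\lesssim\sum_{\ell(R)=\ell}|f_R|_R^p\lesssim\|f\|_H^p.$$
So each of the finitely many scales in $P_jf-P_{-j}f$ can be truncated to a finite sum. ∎

## 4. Sufficiency

The next estimate plays the role of Jawerth's embedding of $H^p$ into a Besov space [J]. It uses only doubling.

**Proposition 4.1.** If $W$ is doubling, then
$$\#\{R:|f_R|_R>\tau\}\lesssim\tau^{-p}\|f\|_H^p\qquad(\tau>0).$$
Consequently, if $p<1$, then $\sum_R|f_R|_R\lesssim\|f\|_H$.

*Proof.* Treat each wavelet index separately. Let $\mathcal F$ be a finite family of cubes with $|f_R|_R>\tau$. The *children* of $R\in\mathcal F$ are the maximal members of $\mathcal F$ strictly contained in $R$. Each member is a child of at most one other member. Therefore at least half of the members have at most one child.

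For each such $R$, let $E_R$ be $R$ with its child, if any, removed. These sets are pairwise disjoint. By (2.2) and Lemma 2.1(ii),
$$\int_{E_R}(M_Wf)^p\gtrsim\int_{E_R}|U(x)f_R|^p\,dx\ge(1-\theta^p)|f_R|_R^p\gtrsim\tau^p.$$
Summing proves the first assertion. It follows that the $k$-th largest of the numbers $|f_R|_R$ is $O(k^{-1/p}\|f\|_H)$, which is summable for $p<1$. ∎

**Proposition 4.2.** Let $W$ be doubling. If $p=1$, assume also that $W\in A_{1,\infty}$. Then
$$\sum_R|R|\,|\langle f_R,g_R\rangle|\lesssim\|f\|_H\|g\|_{\mathcal L_1}.$$

*Proof.* Assume $\|g\|_{\mathcal L_1}\le1$. By (2.1) with $a=\psi_R$, we have $|R||\langle v,g_R\rangle|\lesssim|v|_R$. For $p<1$ the result now follows from Proposition 4.1.

For $p=1$ we use the method of large subsets from [CMS, FJ]. Fix a dyadic cube $Q$ and put
$$\mu_Q=\|M_Wf\|_{1/2,Q},\qquad\Phi_Q=\sum_{R\in\mathcal D(Q)}|\langle f_R,g_R\rangle|\mathbf 1_R,\qquad h=A_Q^{-1}(g-\Pi_{\kappa Q}g)\mathbf 1_{\kappa Q}.$$
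By doubling, $\|h\|_{L^1}\lesssim|Q|$. Also $h_R=A_Q^{-1}g_R$ for $R\in\mathcal D(Q)$.

By (1.2), Chebyshev's inequality and the weak $(1,1)$ bound for $M_0$, there is a set $F\subset Q$ with $|F|\ge\frac34|Q|$ on which
$$\|A_QU^{-1}\|\lesssim1,\qquad M_Wf\lesssim\mu_Q,\qquad Mh\lesssim1.$$
In particular, $M(A_Qf)\lesssim\mu_Q$ on $F$. By the Cauchy–Schwarz inequality and Lemma 3.2, applied to $A_Qf$ and to $h$,
$$\int_F\Phi_Q\le\sum_{R\in\mathcal D(Q),\ R\cap F\ne\emptyset}|R|\,|A_Qf_R|\,|h_R|\lesssim\mu_Q|Q|.$$
Hence $\Phi_Q\lesssim\mu_Q$ on a set $E_Q\subset Q$ with $|E_Q|\ge|Q|/2$.

Fix $x$ and finitely many cubes $R$ with $x\in E_R$. If $Q$ is the largest of them, the corresponding sum of $|\langle f_R,g_R\rangle|$ is at most $\Phi_Q(x)\lesssim\mu_Q$. Therefore
$$\sum_R|\langle f_R,g_R\rangle|\mathbf 1_{E_R}\lesssim\big[M_0\big((M_Wf)^{1/2}\big)\big]^2.$$
Integrate, and use the boundedness of $M_0$ on $L^2$. ∎

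**Proof of sufficiency in Theorem A.**

*From $g$ to $\Lambda$.* Let $g\in\mathcal L_q\subset\mathcal L_1$. By Proposition 4.2, the formula $\Lambda(f)=\sum_R|R|\langle f_R,g_R\rangle$ defines a functional on $H$ with $\|\Lambda\|\lesssim\|g\|_{\mathcal L_q}$. For $f\in\mathcal T_s$,
$$\Lambda(f)=\lim_{j\to\infty}\int\langle P_jf-P_{-j}f,g\rangle.$$
Here $P_jf\to f$ uniformly, with supports in a fixed compact set. For large $j$, the components of $P_{-j}f$ lie in $\mathcal B(Q(0,C2^j))$ and are $O(2^{-j(n+s+1)})$. By (2.1) and $(G_s)$,
$$\int\langle P_{-j}f,g\rangle=O\big(2^{-j(n+s+1-\beta)}\big)\to0.$$
Thus (1.1) holds. By Proposition 3.4, no other functional satisfies (1.1) with this $g$.

*From $\Lambda$ to $g$.* Let $\Lambda\in H^*$. We may assume $q>1$. Indeed, if $q=1$, Lemma 2.1(iii) and (iv) show that the hypotheses hold for some exponent $\tilde q>1$, and $\|g\|_{\mathcal L_1}\le\|g\|_{\mathcal L_{\tilde q}}$. We claim that
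$$|\Lambda(va)|\lesssim\|\Lambda\|\,|v|_Q\|a\|_{q',Q}\qquad(a\in\mathcal B(Q)).\tag{4.1}$$

For $p=1$ this is Lemma 3.3(i) and (iv).

For $p<1$, Proposition 3.4 and Lemma 3.3 give $|\Lambda(va)|\lesssim\|\Lambda\|\sum_R|a_R||v|_R$. The cubes with $\ell(R)>\ell(Q)$ are handled by Lemma 3.3(ii) and $\ell^p\subset\ell^1$. The other cubes with $a_R\ne0$ lie in boundedly many dyadic cubes $Q'\subset CQ$ of size comparable to $Q$. For each of these, Hölder's inequality and Lemma 2.1(iii) give
$$\begin{aligned}\sum_{R\in\mathcal D_k(Q')}|a_R||v|_R&\le\Big(\sum_{R\in\mathcal D_k(Q')}|R||a_R|^{q'}\Big)^{1/q'}\Big(\sum_{R\in\mathcal D_k(Q')}|R|^{1-q}|v|_R^q\Big)^{1/q}\\&\lesssim\|a\|_{L^{q'}}\,\rho^{k/q}|Q|^{-1/q'}|v|_Q.\end{aligned}$$
Summing over $k$ proves (4.1).

Since $q'<\infty$, the Hahn–Banach and Riesz theorems represent $\Lambda$ on $\mathcal B(Q)^m$ by a function in $L^q(Q)^m$, unique modulo $\mathcal P_s^m$. Adjusting these functions by polynomials along the cubes $[-k,k]^n$ gives a single $g\in(L^q_{\rm loc})^m$ that represents $\Lambda$ on every $\mathcal B(Q)^m$. By (4.1) and (2.1), $\|g\|_{\mathcal L_q}\lesssim\|\Lambda\|$. ∎

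## 5. Necessity of $(G_s)$, $(S_q)$ and $(RH_q)$

In this section $W$ is any matrix weight for which the duality holds. Suppose that a locally integrable $g$ represents some $\Lambda\in H^*$ as in (1.1). It differs by an element of $\mathcal P_s^m$ from the representative given by the duality. So (2.1) yields
$$|Q|\,\|(I-\Pi_Q)\langle v,g\rangle\|_{q,Q}\lesssim\|\Lambda\|\,|v|_Q.\tag{5.1}$$

Fix $v\ne0$. For each cube $Q$, the vector $u_Q=|Q|^{1/p}A_Q^2v/|A_Qv|$ satisfies
$$\langle v,u_Q\rangle\approx|v|_Q,\qquad|\langle z,u_Q\rangle|\lesssim|z|_Q\quad(z\in\mathbb C^m).$$

**The condition $(G_s)$.** Choose a real $\eta\in C_c^\infty$ equal to $y_1^{s+1}$ on $[-\frac12,\frac12]^n$. Given $Q$, put
$$Q_k=2^kQ,\qquad\eta_k(y)=\frac1{|Q_k|}\eta\Big(\frac{y-c_Q}{\ell(Q_k)}\Big),\qquad\Lambda_k(f)=\langle f(\eta_k),u_{Q_k}\rangle.$$
The functional $\sum_{k=1}^J\Lambda_k$ is represented by $g=\sum_{k=1}^J\eta_ku_{Q_k}$. On $Q$,
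$$\langle v,g(y)\rangle=\frac1{|Q|}\Big(\frac{(y-c_Q)_1}{\ell(Q)}\Big)^{s+1}\sum_{k=1}^J2^{-k(n+s+1)}\langle v,u_{Q_k}\rangle.$$
Hence (5.1) gives
$$\sum_{k=1}^J2^{-k(n+s+1)}|v|_{Q_k}\lesssim\Big\|\sum_{k=1}^J\Lambda_k\Big\|\,|v|_Q.\tag{5.2}$$
On $Q_k$ we have $|U(x)f(\eta_k)|\lesssim M_Wf(x)$, so $\|\Lambda_k\|\lesssim1$. Taking $J=1$ shows that $W$ is doubling.

We may now use Lemma 2.1(ii). Together with $p\le1$, it gives
$$\sum_{k\ge1}|\Lambda_k(f)|\lesssim\sum_{k\ge1}\Big(\int_{Q_k\setminus Q_{k-1}}(M_Wf)^p\Big)^{1/p}\le\|f\|_H.$$
So the right side of (5.2) is $O(|v|_Q)$, uniformly in $J$. Applying this with each $Q_k$ in place of $Q$, we see that $b_k=2^{-k(n+s+1)}|v|_{Q_k}$ satisfies the hypothesis of Lemma 2.1(i). The resulting geometric decay is $(G_s)$.

**The condition $(S_q)$ for $p<1$.** For $q=1$ it follows from doubling, by Lemma 2.1(iii). Let $q>1$, let $Q$ be dyadic, and let $\mathcal F\subset\mathcal D(Q)$ be finite.

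The function $g=\sum_{R\in\mathcal F}|R|^{-1}u_R\psi_R$ represents the functional $f\mapsto\sum_{R\in\mathcal F}\langle f_R,u_R\rangle$. By Proposition 4.1, this functional has norm $O(1)$. Since $\langle v,g\rangle\in\mathcal B(\kappa Q)$, inequality (5.1) on $\kappa Q$ gives $\|\langle v,g\rangle\|_{L^q}\lesssim|Q|^{1/q-1}|v|_Q$.

Put $\omega_k=\sum_{R\in\mathcal D_k(Q)}|R|^{-1}|v|_R\mathbf 1_R$. The wavelet characterization of $L^q$ and monotone convergence give the case $k=0$ of
$$\Big\|\Big(\sum_{i\ge k}\omega_i^2\Big)^{1/2}\Big\|_{L^q}\lesssim\|\omega_k\|_{L^q}.$$
The general case follows by applying the case $k=0$ to each cube of $\mathcal D_k(Q)$ and summing $q$-th powers.

Let $r=\max(2,q)$. By Minkowski's inequality and $\ell^2\subset\ell^r$, the left side is at least $(\sum_{i\ge k}\|\omega_i\|_{L^q}^r)^{1/r}$. Lemma 2.1(i) shows that $\|\omega_k\|_{L^q}/\|\omega_0\|_{L^q}$ decays geometrically. By Lemma 2.1(iii), this is $(S_q)$.

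**The condition $(RH_q)$ for $p=1$.** Let $g=\mathbf 1_QW^2v/|Wv|$, which is integrable. For $f\in\mathcal T_s$ we have $|\langle f,g\rangle|\le|Wf|\lesssim M_Wf$ almost everywhere. By the Hahn–Banach theorem, $g$ represents a functional of norm $O(1)$.

On $Q$ we have $\langle v,g\rangle=w_v$. So (5.1) gives $\|(I-\Pi_Q)w_v\|_{q,Q}\lesssim\|w_v\|_{1,Q}$. Since $|\Pi_Qw_v|\lesssim\|w_v\|_{1,Q}$ on $Q$, condition $(RH_q)$ follows.

## 6. Necessity of $A_{p,\infty}$

**Proposition 6.1.** Assume $(G_s)$, and $(RH_r)$ for some $r>1$. Suppose that
$$\sum_R|\langle f_R,u_R\rangle|^p\lesssim\|f\|_H^p\tag{6.1}$$
for all finite wavelet sums $f$ and all Carleson sequences $(u_R)$. Then $W\in A_{p,\infty}$.

The proof selects extremal directions at record times. This idea is borrowed from the approach of Karlsson and Margulis to the multiplicative ergodic theorem [KM].

*Proof.* We may assume $r\le2$. Fix $\gamma\in(\beta,N)$ and a dyadic cube $Q_0$.

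*Step 1: stopping cubes.* For $R\in\mathcal D(Q_0)$ put
$$\nu(R)=\|A_R^{-1}A_{Q_0}\|=\|A_{Q_0}A_R^{-1}\|.$$
Then $\nu(Q_0)=1$. By doubling, there is $D\ge2$, independent of $Q_0$, such that $\nu$ grows by at most a factor $D$ from a cube to any of its dyadic children.

For $j\ge1$, let $\mathcal G_j$ be the family of maximal cubes $R\in\mathcal D(Q_0)$ with $\nu(R)>D^j$, and let $\Omega_j$ be their union. We have $D^j<\nu(R)\le D^{j+1}$ on $\mathcal G_j$, so no cube belongs to two of these families. Fix a finite $\mathcal F\subset\bigcup_j\mathcal G_j$ and put $\sigma=\sum_{R\in\mathcal F}|R|$. We shall prove that $\sigma\lesssim|Q_0|$.

For $R\in\mathcal F$, choose a unit vector $z_R$ with $|A_R^{-1}A_{Q_0}z_R|=\nu(R)$. Set
$$\xi_R=A_{Q_0}z_R/\nu(R),\qquad v_R=A_R^{-2}\xi_R.$$
Then
$$|A_Rv_R|=1,\qquad\langle v_R,\xi_R\rangle=1,\qquad|A_Q^{-1}\xi_R|\le\frac{\nu(Q)}{\nu(R)}\quad(Q\in\mathcal D(Q_0)).$$

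*Step 2: a Carleson sequence.* Let $Q\in\mathcal D(Q_0)$. If $R\in\mathcal G_j$ and $R\subsetneq Q$, maximality gives $\nu(Q)\le D^j$. The cubes of each $\mathcal G_j$ are disjoint. Therefore
$$\sum_{R\in\mathcal F,\ R\subset Q}|R|\,|\langle v,\xi_R\rangle|^p\le|Q|\,|A_Qv|^p\Big(1+\sum_{j:\,D^j\ge\nu(Q)}\big(\nu(Q)D^{-j}\big)^p\Big)\lesssim|v|_Q^p.$$
The same bound holds for dyadic $Q\supset Q_0$, because $|v|_{Q_0}\le|v|_Q$. So, for a small fixed $c>0$, the vectors $u_R=c|R|^{1/p}\xi_R$, $R\in\mathcal F$, form a Carleson sequence.

Apply (6.1) to $f_\varepsilon=\sum_{R\in\mathcal F}\varepsilon_Rv_R\psi_R$, where $\varepsilon_R=\pm1$. We obtain
$$\sigma\lesssim\|f_\varepsilon\|_H^p\quad\text{for every choice of signs.}\tag{6.2}$$

*Step 3: averaging over signs.* Choose the signs independently and uniformly. For fixed $x$, apply Lemma 3.1 to the function $U(x)f_\varepsilon(\cdot)$. The partial sums over scales form a martingale in the signs, and $|\psi_R(x)|\lesssim\delta_R(x)^{-\gamma}$. Doob's $L^2$ inequality gives
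$$\mathbb E\,M_Wf_\varepsilon(x)^2\lesssim\sum_{R\in\mathcal F}|U(x)v_R|^2\delta_R(x)^{-2\gamma}\lesssim\sum_{k\ge0}2^{-2k\gamma}\sum_{R\in\mathcal F}|U(x)v_R|^2\mathbf 1_{2^kR}(x).$$
Since $p\le pr\le2$, it follows that
$$\mathbb E\,(M_Wf_\varepsilon)^p\lesssim\sum_{k\ge0}2^{-k\gamma p}\Big(\sum_{R\in\mathcal F}w_{v_R}^r\mathbf 1_{2^kR}\Big)^{1/r}.\tag{6.3}$$
By $(RH_r)$, $(G_s)$ and $|v_R|_R^p\approx|R|$,
$$\int_{2^kR}w_{v_R}^r\lesssim|2^kR|^{1-r}\big(2^{k\beta p}|R|\big)^r=2^{kn(1-r)+k\beta pr}|R|.$$
The $k$-th term of (6.3) is supported in $2^kQ_0$. Hölder's inequality on that cube gives
$$\mathbb E\|f_\varepsilon\|_H^p\lesssim\sum_{k\ge0}2^{-k(\gamma-\beta)p}|Q_0|^{1-1/r}\sigma^{1/r}\lesssim|Q_0|^{1-1/r}\sigma^{1/r}.$$
Together with (6.2), this proves $\sigma\lesssim|Q_0|$. Since $\mathcal F$ was arbitrary, $\sum_j|\Omega_j|\lesssim|Q_0|$.

*Step 4: conclusion.* Let $J(x)=\sum_j\mathbf 1_{\Omega_j}(x)$. The sets $\Omega_j$ decrease, so $\nu(R)\le D^{J(x)+1}$ whenever $x\in R\in\mathcal D(Q_0)$. Thus
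$$|A_{Q_0}v|\le\nu(R)|A_Rv|\lesssim D^{J(x)+1}\|w_v\|_{1,R}^{1/p}.$$
Let $R$ shrink to $x$, and apply Lebesgue's differentiation theorem for a countable dense set of vectors $v$. We get $\|A_{Q_0}U^{-1}(x)\|\lesssim D^{J(x)+1}$ almost everywhere in $Q_0$. Since $\int_{Q_0}J\lesssim|Q_0|$, condition (1.2) holds for dyadic cubes.

An arbitrary cube is covered by boundedly many nearby dyadic cubes of comparable size. By doubling, their reducing operators define norms equivalent to its own. So (1.2) holds for all cubes. ∎

**End of the proof of Theorem A.** Let $p=1$ and suppose that the duality holds. If $q=1$, assume also $(RH_r)$ for some $r>1$. By Section 5, $W$ satisfies $(G_s)$ and $(RH_q)$. So it remains to verify (6.1).

Let $f$ be a finite wavelet sum and $(u_R)$ a Carleson sequence. After multiplying each $u_R$ by a unimodular number, we may assume $\langle f_R,u_R\rangle\ge0$. Put $g=\sum|R|^{-1}u_R\psi_R$. By Lemma 3.3(iii) and (iv),
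$$\Big|\int\langle va,g\rangle\Big|\le\sum_R|a_R||\langle v,u_R\rangle|\lesssim|v|_Q\|a\|_{q',Q}\qquad(a\in\mathcal B(Q)).$$
Hence $\|g\|_{\mathcal L_q}\lesssim1$ by (2.1). The duality gives $\sum_R\langle f_R,u_R\rangle=\int\langle f,g\rangle\lesssim\|f\|_H$, which is (6.1). Proposition 6.1 now gives $W\in A_{1,\infty}$. ∎

**Proof of Theorem B.** An atom on $Q$ can be written as $b=\sum_{i=1}^mv_ia_i$, where $v_i=|Q|^{-1/p}A_Q^{-1}e_i$ and $a_i\in\mathcal B(Q)$. Here $|v_i|_Q\approx1$ and $\|a_i\|_\infty\lesssim1$. By Lemma 3.3, $\|b\|_H\lesssim1$ and $\sum_R|\langle b_R,u_R\rangle|^p\lesssim1$ for every Carleson sequence.

An atomic decomposition $f=\sum\lambda_kb_k$ therefore converges in $H$. By (2.2), $f_R=\sum_k\lambda_k(b_k)_R$. Hence
$$\sum_R|\langle f_R,u_R\rangle|^p\lesssim\sum_k|\lambda_k|^p\lesssim\|f\|_H^p,$$
and Proposition 6.1 applies. ∎

## 7. Examples

**Proof of Corollary C.** Here $|U(x)v|$ is the length of the vector $(v_1+x_1v_2,\,v_2)$, which is affine in $x$. All $L^r$ quasi-norms are equivalent on the space of affine maps on the unit cube. By scaling,
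$$|A_Qv|\approx\sup_{x\in Q}|U(x)v|\approx|U(c_Q)v|+\ell(Q)|v_2|.$$
Thus $(RH_r)$ holds for every $r$. Also $|v|_{\lambda Q}\lesssim\lambda^{n/p+1}|v|_Q$, so $(G_s)$ holds when $s>n(1/p-1)$.

Moreover, $|v|_R\lesssim(|R|/|Q|)^{1/p}|v|_Q$ for $R\subset Q$. In the notation of Lemma 2.1(iii), this gives $b_k\lesssim2^{-knq(1/p-1)}b_0$. So every $(S_q)$ holds when $p<1$.

On the other hand, for $y\in Q$ the vector $v=(-y_1,1)$ satisfies $|U(y)v|=1$ and $|A_Qv|\gtrsim\ell(Q)$. Hence $\|A_QU^{-1}(y)\|\gtrsim\ell(Q)$ throughout $Q$, and $W\notin A_{p,\infty}$. Now apply Theorems A and B. ∎

Similar polynomial weights were used by Davey and Isralowitz [DI] to separate classes of matrix weights.

**The range of $q$.** The arXiv version of [CYY] states the duality for $W\in A_p$ and every $q\in[1,\infty)$. However, the lemma on atoms used in its proof requires $q'>pr_W/(r_W-1)$, where $r_W$ is a reverse Hölder index of $W$. Some restriction on $q$ is indeed needed.

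For example, take $m=p=1$ and $W(x)=|x|^{-n/2}$, which is an $A_1$ weight. The function $g=W\mathbf 1_{[-1,1]^n}$ represents a bounded functional on $H$, as in Section 5. But $g\notin L^2_{\rm loc}$, so the duality fails for $q\ge2$. Theorem A gives the exact restriction: it is $(S_q)$ for $p<1$ and $(RH_q)$ for $p=1$.
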